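\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\SE}{\mathrm{SE}(3)}
\newcommand{\Id}{\overline{\mathrm{Id}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\C}{\mathsf C}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\se}{\mathsf e}
\newcommand{\bn}{\bar\nabla}
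\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title{Bending-torsion theories for atomistic rods with residual stress: helical structures, long-range interactions and all thicknesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive Kirchhoff rod theories as $\Gamma$-limits of atomistic energies whose ground states carry stress. For ultrathin rods we allow any stable periodic or helical structure, residual stress of any size and many-body interactions of infinite range, under an optimal decay condition. For thin rods of thickness $h$ and interatomic distance $\e\ll h$ we allow a small surface stress that does not vanish in the limit. The limit is then a straight rod, a naturally curved rod or a homogenized helical spring, and the critical thickness is $h=\e^{1/2+o(1)}$. This extends the theories of Schmidt and Zeman, in which every atomic cell is free of stress.
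\end{abstract}

\section{Introduction}

Nanowires, nanotubes and protein filaments are long in one direction and only a few atoms or molecules wide in the other two. Their bonds are seldom all at rest. Surface atoms lack some of their neighbours, and the attraction of distant atoms is balanced by the repulsion of close ones. Many of these structures are helical rather than periodic \cite{James}. They are nevertheless described by Kirchhoff's theory, which assigns to a curve $y$ with a frame $R$ the energy
\[\frac12\int_0^L\kappa\cdot\C^{-1}\kappa\,dt .\]
The vector $\kappa$ collects the two curvatures and the twist of $R$, and $\C$ is the compliance matrix.

Mora and M\"uller \cite{MM} obtained this theory from three-dimensional elasticity by $\Gamma$-convergence, using the rigidity estimate of \cite{FJM}. Schmidt and Zeman \cite{SZ} started from atoms. They found the $\Gamma$-limit for \emph{ultrathin} rods, which have a fixed number of atoms in a cross section, and for \emph{thin} rods, in which this number diverges. They added fracture in \cite{SZ2}. In their model the atoms form a cubic lattice and interact only within unit cells. Moreover, every cell energy is minimal on the undeformed lattice, which rules out surface stress.

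For general nanotubes, El Kass and Monneau \cite{EM} justified a continuum model with stretching and twisting but no bending. The linear stability of such structures is analysed in \cite{ADE,SS}. Continuum rods with a prestrain of the order of the thickness are treated in \cite{CRS,BNS}, and atomistic surface relaxation in \cite{Theil,JKST}.

We study energies of the form
\[E^{(k)}(y)=\sum_{m\ge1}\sum_jV_m(y_j,\dots,y_{j+m})+\text{end terms},\]
where $y_j$ lists the atoms of the $j$-th cross section and $\e=1/k$ is the interatomic distance. No single term has to be minimal in the ground state. As in \cite{SZ}, there are two limit processes.
\begin{enumerate}
\item For \emph{ultrathin rods}, Theorem~\ref{thm:U} gives the $\Gamma$-limit of $k(E^{(k)}-\inf E^{(k)})$ near any helical or periodic ground state. It contains \cite[Theorem~3.1]{SZ}. Its coercivity assumption is locally equivalent to phonon stability, and $\C$ is read off from the dynamical matrix at no more than three wave numbers. Pair potentials with tails $\rho^{-p}$, $p>3$, are admitted, and the decay condition cannot be weakened.
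\item For \emph{thin rods} with $N=kh$ atoms across, we add an arbitrary surface energy of size $\delta\le\delta_0$ to the model of \cite{SZ}, with $\delta_0$ independent of $N$. Theorem~\ref{thm:G} shows that the ground state is helical and determines the power of $N$ in its maximal curvature. Theorem~\ref{thm:T} gives the $\Gamma$-limit for all $k^{-1}\ll h\ll1$. The limit of \cite[Theorem~4.1]{SZ} persists for $h\ge k^{-\alpha}$ with $\alpha<1/2$, and can fail for $h\lesssim k^{-1/2}$.
\end{enumerate}

Several ideas come from elsewhere. Describing a chain by relative rigid motions, and averaging the compliance about a helical axis, are familiar from models of DNA \cite{BE,KM}. Lemma~\ref{lem:local} adapts Savar\'e's translation method \cite{Sav} to a lattice. Lemma~\ref{lem:convex} is in the spirit of Zhang's proof that equilibria with small strain are minimizers \cite{Zhang}.

Three restrictions remain. Self-contact is disregarded, as in \cite{MM,SZ}. We do not treat structures whose dynamical matrix is only semidefinite. For thin rods, in contrast to ultrathin ones, we need the surface stress to be small.

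\section{Notation, common model assumptions}

\subsection{Basics}
The positive constants $c,C$ may change from line to line and never depend on $k$. In Section~\ref{sec:T} they do not depend on $N$ or $\delta$ either. We write $[\omega]z=\omega\times z$ and $T(\omega,b)z=\exp[\omega]z+b$. Rigid motions $F\in\SE$ act on tuples of points entry by entry, and $DF\in\SO$ is the linear part of $F$. For functions on discrete sets, $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ are the $\ell^p$ norm and the $\ell^2$ product.

\subsection{Discrete model}
We use atomic units. A deformation consists of \emph{layers} $y_j=(y_{j,a})_{a=1}^n\in(\R^3)^n$, where $0\le j\le K=\lfloor kL\rfloor$. A \emph{helical structure} is a sequence
\[x_j=g^jx_0,\qquad g\in\SE,\quad O:=Dg .\]
Periodic structures are the case $O=I$. We assume that the atoms of $x_0$ are not collinear. After merging layers, this only excludes a single straight line of atoms. The \emph{excess energy} is
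\[\Delta(y)=E^{(k)}(y)-\inf E^{(k)} .\]

\subsection{Frames and strains}
Let $\cN\subset(\R^3)^n$ be the orthogonal complement of the infinitesimal rigid motions of $x_0$. A \emph{best fit} for a layer $Y$ is an $F\in\SE$ that minimizes $|F^{-1}Y-x_0|$. Then $Y=F(x_0+s)$ with $s\in\cN$, and we call such $s$ \emph{reduced}. All small $s\in\cN$ are reduced, since $\cN$ is the normal space of the closed submanifold $\SE x_0$.

Every sequence $v_j=(\omega_j,b_j,s_j)\in\R^3\times\R^3\times\cN$ defines a deformation, up to a rigid motion, by
\begin{equation}\label{eq:frames}
y_j=F_j(x_0+s_j),\qquad F_j=F_{j-1}\,g\,T(\omega_j,b_j).
\end{equation}
We call $v$ a \emph{strain} if all $s_j$ are reduced and $|\omega_j|\le\pi$. Choosing best fits shows that every deformation has a strain; we put $\omega_0=b_0=0$. Strains satisfy no compatibility conditions, so they can be cut and pasted.

Let $\dist_j(y)$ be the distance of $(y_{j-1},y_j)$ from $\SE(x_0,x_1)$. Then
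\begin{equation}\label{eq:equiv}
c(|v_j|+|s_{j-1}|)\le\dist_j(y)\le C(|v_j|+|s_{j-1}|).
\end{equation}
The upper bound is clear. For the lower one, let $F$ realize the distance. By the best-fit property, $|s_{j-1}|$, $|s_j|$, $|F_{j-1}x_0-Fx_0|$ and $|F_jx_0-Fgx_0|$ are at most $2\dist_j(y)$. It remains to use $|T(\omega,b)x_0-x_0|\ge c(|\omega|+|b|)$ for $|\omega|\le\pi$.

The rotations $R_j=DF_j\,O^{-j}$ satisfy
\begin{equation}\label{eq:R}
R_j=R_{j-1}\exp[O^j\omega_j].
\end{equation}

\subsection{Limiting functionals}
Let $\ell(t)\in\R^3$ and the positive definite matrix $\C(t)$ be smooth on $[0,L]$. A pair $(y,R)$ is \emph{admissible} if $R\in H^1((0,L);\SO)$ and $y'=R\ell$. Its curvature $\kappa$ is defined by $R^\top R'=[\kappa]$, and
\begin{equation}\label{eq:dual}
\mathcal I_{\ell,\C}(y,R)=\frac12\int_0^L\kappa\cdot\C^{-1}\kappa\,dt
=\sup_{\mu\in C_c^\infty}\int_0^L\Bigl(\mu\cdot\kappa-\frac12\mu\cdot\C\mu\Bigr)dt .
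\end{equation}
For other pairs in $L^2((0,L);\R^3\times\SO)$ we set $\mathcal I_{\ell,\C}=+\infty$. If the curvatures of a sequence of frames converge weakly in $L^2$ to $\kappa$, then a subsequence of the frames converges uniformly to a frame with curvature $\kappa$.

\section{Resulting theory for ultrathin rods}\label{sec:U}

Here $x_0$ and $g$ are fixed. We put the origin on the axis of $g$, so that $gz=Oz+\ell$ with $O\ell=\ell$.

\subsection{Elastic energy and stability}
Fix $r\ge1$. A \emph{window} of length $m\ge1$ is a set $I=\{j,\dots,j+m\}$. Let
\[E^{(k)}(y)=\sum_IV_m(y_j,\dots,y_{j+m})+W_-(y_0,\dots,y_r)+W_+(y_{K-r},\dots,y_K).\]
The sum runs over the windows in $[0,K]$ that lie in neither of the end zones $[0,r]$ and $[K-r,K]$. We assume:
\begin{itemize}
\item[(A1)] $V_m$ and $W_\pm$ take values in $(-\infty,\infty]$, are finite on $x$, and are invariant under $\SE$.
\item[(A2)] $V_m$ is $C^2$ near $(x_0,\dots,x_m)$. For $m>r$ it is $C^2$ everywhere and
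\[m\|DV_m\|+m^2\|D^2V_m\|\le\alpha_m,\qquad\sum_mm^2\alpha_m<\infty,\]
with the norms of multilinear forms induced by the maximum norm.
\item[(A3)] $E^{(k)}(y)\ge E^{(k)}(x)+c\sum_j\dist_j^2(y)-C$ for all $y$ and all large $k$.
\end{itemize}
The constant $C$ in (A3) allows the ends to relax by an energy of order one, which is $k$ times the bending energy.

Let $\Phi_m(v_j,\dots,v_{j+m})$ be $V_m$ in the variables \eqref{eq:frames}, minus its value on $x$. For finitely supported $w$ on $\Z$, let $\cW(w)$ be the sum of the $\Phi_m$ over all windows in $\Z$. Put $\alpha_m=1$ for $m\le r$ and $A_s=\sum_{m\ge s}(m+1)\alpha_m$. The sequence $A_s$ is nonincreasing and summable, so $sA_s\to0$.

\begin{lemma}\label{lem:Phi}
Assume (A1) and (A2). There is $\rho_0>0$ such that all $\partial_{v_i}\Phi_m$ and $\partial_{v_i}\partial_{v_l}\Phi_m$ are bounded by $C_\Lambda\alpha_m$ in the following two cases: $m>r$ and $\|v\|_\infty\le\Lambda$; or $m\le r$ and $\|v\|_\infty\le\rho_0$. There are a vector $f$ and matrices $H_s=H_{-s}^\top$ with $|H_s|\le CA_{|s|}$ such that
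\begin{equation}\label{eq:taylor}
\cW(w)=\sum_jf\cdot w_j+\tfrac12\langle w,Hw\rangle+o(\|w\|_2^2)\quad\text{as }\|w\|_\infty\to0,
\end{equation}
where $(Hw)_j=\sum_sH_sw_{j-s}$.
\end{lemma}
\begin{proof}
Fix the first frame of the window. Each layer is the image of a bounded layer under at most $m$ rigid motions, each of which moves the origin by at most $C$. So its first and second derivatives in $v$ are bounded by $Cm$, and the chain rule gives the first claim.

The Taylor remainder of one window is at most $\e_m(m+1)\sum_{i\in I}|w_i|^2$, where $\e_m\le C\alpha_m$ and $\e_m\to0$ as $\|w\|_\infty\to0$. Each index lies in $m+1$ windows of length $m$. Dominated convergence now gives \eqref{eq:taylor}.
\end{proof}

We call $x$ a \emph{stable equilibrium} if $f=0$ and the Hermitian \emph{dynamical matrix}
\[\hat H(\lambda)=\sum_sH_s\lambda^{-s}\]
is positive definite for all complex $|\lambda|=1$. Constant sequences $v$ describe helical structures. Thus $f=0$ means that the energy per layer is stationary with respect to $x_0$ and $g$. Individual bonds may carry any stress.

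\begin{prop}\label{prop:stab}
Assume (A1) and (A2).
\begin{itemize}
\item[(a)] If (A3) holds, then $\cW(w)\ge c\|w\|_2^2$ for all finitely supported strains $w$, and $x$ is a stable equilibrium.
\item[(b)] Let $x$ be a stable equilibrium and let $V_1,\dots,V_r,W_\pm$ be bounded below. Suppose $W_\pm=\infty$ whenever some $\dist_j$ in the end zone exceeds a fixed number $\Lambda$. If $\rho>0$ is small and $V_1$ is set to $+\infty$ where $\dist_1>\rho$, then (A3) holds.
\end{itemize}
\end{prop}
\begin{proof}
(a) Let $w$ be supported in $[0,D/4]$, where $D>4r$. Place $M=\lfloor K/D\rfloor-1$ copies of $w$ at $D,2D,\dots,MD$. A window of length less than $D/2$ that meets a copy lies in the rod and meets no other copy. By Lemma~\ref{lem:Phi}, the energy therefore exceeds $E^{(k)}(x)$ by $M(\cW(w)+O(A_{\lceil D/2\rceil}\|w\|_1))$. Apply (A3) and \eqref{eq:equiv}, divide by $M$, and let first $k$ and then $D$ tend to infinity. Stability follows from \eqref{eq:taylor} and Plancherel's theorem.

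(b) Let $v$ be a strain of finite energy and let $w=v$ on $(r,K-r]$, $w=0$ elsewhere. Then $\|w\|_\infty\le C\rho$ and $v$ is bounded. The sums $E^{(k)}(y)-E^{(k)}(x)$ and $\cW(w)$ differ only in windows not contained in $(r,K-r]$. Boundedly many of the relevant windows have $m\le r$. Their terms are bounded below in the first sum and bounded in the second. The others contribute at most $C\sum_sA_s$. Hence $E^{(k)}(y)-E^{(k)}(x)\ge\cW(w)-C\ge c\|v\|_2^2-C$ by \eqref{eq:taylor}.
\end{proof}

So for local minimizers, (A3) is precisely phonon stability. Since $r$ and $\Lambda$ may be large, the restriction in (b) leaves room for large relaxations at the ends.

\subsection{Gamma-convergence}
We write $y^{(k)}\to(y,R)$ if, with $j=\lfloor kt\rfloor$ and for all $a,b$,
\[k^{-1}y^{(k)}_{j,a}-y(t)\to0,\qquad y^{(k)}_{j,a}-y^{(k)}_{j,b}-R(t)(x_{j,a}-x_{j,b})\to0\qquad\text{in }L^2(0,L).\]
Limits are unique because $x_0$ is not collinear. Let $P(\omega,b,s)=\omega$, and let $O=\sum_\lambda\lambda\Pi_\lambda$ be the spectral decomposition of $O$ over the complex numbers.

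\begin{thm}\label{thm:U}
Assume (A1)--(A3) and set
\begin{equation}\label{eq:C}
\C=\sum_\lambda\Pi_\lambda P\hat H(\bar\lambda)^{-1}P^\top\Pi_\lambda .
\end{equation}
Then $k\Delta$ $\Gamma$-converges to $\mathcal I_{\ell,\C}$. More precisely:
\begin{itemize}
\item[(i)] \textup{(compactness)} If $k\Delta(y^{(k)})$ is bounded, then after translations a subsequence converges to an admissible pair.
\item[(ii)] \textup{(liminf inequality)} If $y^{(k)}\to(y,R)$, then $\liminf k\Delta(y^{(k)})\ge\mathcal I_{\ell,\C}(y,R)$.
\item[(iii)] \textup{(recovery sequence)} For every admissible $(y,R)$ there are $y^{(k)}\to(y,R)$ with $k\Delta(y^{(k)})\to\mathcal I_{\ell,\C}(y,R)$.
\end{itemize}
\end{thm}

\begin{rem}
The matrix $\C$ is real, symmetric and positive definite, and it commutes with $O$. If the angle of $O$ is neither $0$ nor $\pi$, the limit therefore has isotropic bending stiffness and no coupling of bending and twist, whatever the shape of the layers.
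\end{rem}

\begin{rem}
For $O=I$ we get $\kappa\cdot\C^{-1}\kappa=\min\{v\cdot\hat H(1)v:Pv=\kappa\}$. The ultrathin model of \cite{SZ} is the case $r=1$, $\ell=e_1$, $V_m=0$ for $m\ge2$, with $\inf E^{(k)}=0$. There (A3) follows from \cite[Lemma~2.3]{SZ}. The variables $s$ and $b$ correspond to the warping $\alpha$ and the stretch $g$ in the cell formula of \cite[Theorem~3.1]{SZ}.
\end{rem}

\begin{example}
Let $\ell\ne0$, and let a pair potential satisfy $|\varphi^{(i)}(\rho)|\le C\rho^{-p-i}$ for $i=0,1,2$ and large $\rho$. For $m>r$ put
\[V_m=\sum_{a,b}\chi\Bigl(\frac{|y_{m,b}-y_{0,a}|}{\eta m}\Bigr)\varphi(|y_{m,b}-y_{0,a}|).\]
Here $\chi$ is smooth, vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$, and $\eta>0$ is as small as we like. The cut-off acts only when remote parts of the rod approach each other. For large $r$ we may take $\alpha_m=Cm^{-p}$. Thus (A2) holds for $p>3$, and in particular for Lennard-Jones tails.
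\end{example}

\begin{rem}[The decay condition is optimal]
Let $\alpha_m\ge0$ be any sequence with $\sum m^2\alpha_m=\infty$. For $m\ge2$, add to the model of \cite{SZ} the terms
\[V_m=c\,\alpha_m\frac{|D_m|^2}{1+|D_m|^2},\qquad D_m=\frac{y_{0,1}-2y_{l,1}+y_{2l,1}}m,\quad l=\lfloor m/2\rfloor .\]
All assumptions hold except for the summability, and $\inf E^{(k)}=0$. Let $y^{(k)}\to(y,R)$ with $kE^{(k)}$ bounded. For each $m$ with $\alpha_m>0$, we have $D_m\to0$ uniformly along the rod and $kD_m\wto l^2m^{-1}y''$ in $L^2$. Hence $\liminf kE^{(k)}\ge c\sum_mm^2\alpha_m\int|y''|^2$. Every curved rod thus has infinite limit energy.
\end{rem}

\subsection{Compactness of low-energy sequences}
We first separate the bulk from the ends without identifying the boundary layers. We regard $E^{(k)}$ and $\Delta$ as functions of the strain $v$. If $\Delta(v)\le1$, then $\|v\|_2\le C$ by (A3). Set
\[\Theta(d)=\sum_{d\le j\le K-d}|v_j|^2 .\]

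\begin{lemma}\label{lem:cut}
There are $d_0$ and a function $\e(d)\to0$, $d\to\infty$, with the following property. If $\Delta(v)\le1$ and $d_0\le d\le K/8$, there is an integer $a\in[d,2d]$ such that $\cJ=[a,K-a]$, $w=v1_\cJ$ and $v'=v-w$ satisfy
\[\cW(w)+\Delta(v')\le\Delta(v)+\e(d)\bigl(\Theta(d/2)+1/d\bigr).\]
\end{lemma}
\begin{proof}
Call $a$ good if $|v_j|\le\rho_0$ whenever $j$ is within $r$ of $a$ or of $K-a$. Since $\|v\|_2\le C$, at least half of the integers in $[d,2d]$ are good for large $d$. Only windows that meet both $\cJ$ and its complement contribute to $E^{(k)}(v)-E^{(k)}(v')-\cW(w)$. For good $a$, Lemma~\ref{lem:Phi} applies to all of them.

Such a window $I$ with $m\le d/2$ lies in $[d/2,K-d/2]$. Its contribution is
\[|\Phi_m(v'+w)-\Phi_m(v')-\Phi_m(w)|\le C\alpha_m(m+1)\sum_{i\in I}|v_i|^2 .\]
A given window is split by at most $2m$ values of $a$. Averaging over good $a$, we find one for which these windows contribute at most
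\[Cd^{-1}\sum_{m\le d/2}m^3\alpha_m\;\Theta(d/2)=o(1)\,\Theta(d/2).\]

For $m>d/2$ we bound each of $\Phi_m(v'+w)-\Phi_m(v')$ and $\Phi_m(w)$ by $C\alpha_m\sum_{i\in I\cap\cJ}|v_i|$. Let $\sigma(i)$ be the larger of $\lceil d/2\rceil$ and the distance from $i$ to $\Z\setminus\cJ$. These windows contribute at most
\[C\sum_{i\in\cJ}|v_i|A_{\sigma(i)}\le C\,\Theta(d)^{1/2}\Bigl(dA_{\lceil d/2\rceil}^2+\sum_{s\ge d/2}A_s^2\Bigr)^{1/2}=\Theta(d)^{1/2}\,o(d^{-1/2}).\]
Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:U}(i)]
Let $k\Delta(v)\le C$. By Proposition~\ref{prop:stab}(a), $\cW(w)\ge c\Theta(2d)$. Since $\Delta(v')\ge0$, the function $t(d)=d\,\Theta(d)$ satisfies $t(2d)\le C+\frac12t(d/2)$ for all large $d\le K/8$. Hence $\Theta(d)\le C/d$ for $d\le K/4$. Now fix a small $\eta>0$ and take $d=\eta k$. Lemma~\ref{lem:cut} gives
\begin{equation}\label{eq:bulk}
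ck\|w\|_2^2\le k\cW(w)\le k\Delta(v)-k\Delta(v')+o(1).
\end{equation}

Set $\kappa^{(k)}=kO^j\omega_j$ on $(\frac{j-1}k,\frac jk)$. By \eqref{eq:R}, this is the curvature of the piecewise geodesic interpolation of the $R_j$. By \eqref{eq:bulk}, the upper limit of its norm in $L^2(2\eta,L-2\eta)$ is bounded independently of $\eta$. Along a subsequence, the frames therefore converge locally uniformly to some $R\in H^1((0,L);\SO)$, and $\kappa^{(k)}\wto\kappa$ in $L^2_{\rm loc}$.

Finally,
\[F_j0-F_{j-1}0=R_{j-1}\ell+O(|v_j|),\qquad y_{j,a}-y_{j,b}=R_j(x_{j,a}-x_{j,b})+O(|v_j|).\]
As $k^{-1}\|v\|_2^2\to0$, we obtain $y^{(k)}\to(y,R)$ with $y'=R\ell$ after translations.
\end{proof}

\subsection{Proof of the lower bound}
For $\mu\in C_c^\infty((3\eta,L-3\eta);\R^3)$ define the real sequence
\[\phi_j=\frac1k\sum_\lambda\lambda^{-j}\hat H(\bar\lambda)^{-1}P^\top\Pi_\lambda\,\mu(j/k).\]
It is the response to the slowly varying moment $\mu$. Indeed, $H$ acts on $j\mapsto\lambda^{-j}\xi$ as multiplication by $\hat H(\bar\lambda)$. Since $\sum|H_s|<\infty$ and $\mu$ is smooth,
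\[\bigl\|(H\phi)_j-k^{-1}P^\top O^{-j}\mu(j/k)\bigr\|_2=o(k^{-1/2}).\]
The sequences $(\lambda'\bar\lambda)^j$ with $\lambda'\ne\lambda$ have mean zero. Hence, with $j=\lceil kt\rceil$,
\begin{equation}\label{eq:phi}
kO^jP\phi_j\wto\C\mu\ \text{ in }L^2,\qquad k\langle\phi,H\phi\rangle\to\int_0^L\mu\cdot\C\mu\,dt .
\end{equation}

To prove (ii), we may assume that $k\Delta(y^{(k)})$ converges to a finite limit. The pair $(y,R)$ is then the one constructed in (i). By \eqref{eq:bulk}, $\|w\|_2^2\le C/k$. Using \eqref{eq:taylor}, $f=0$ and $H\ge0$, we get
\[k\Delta(y^{(k)})\ge\frac k2\langle w,Hw\rangle-o(1)\ge k\langle w,H\phi\rangle-\frac k2\langle\phi,H\phi\rangle-o(1).\]
The right side tends to $\int(\mu\cdot\kappa-\frac12\mu\cdot\C\mu)\,dt$. Now use \eqref{eq:dual}.\qed

\subsection{Proof of the upper bound}
First let $\kappa=\C\mu$ with $\mu$ as above. Choose strains $v$ with $\Delta(v)\le k^{-2}$, and take $v'$ from Lemma~\ref{lem:cut} with $d=\eta k$. By \eqref{eq:bulk}, $k\Delta(v')\to0$. Applying \eqref{eq:bulk} with smaller $\eta$ shows that the curvature of $v'$ tends to zero in $L^2_{\rm loc}$.

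For large $k$, $v'+\phi$ is a strain. Windows that meet both the support of $\phi$ and the complement of $\cJ$ have length at least $\eta k/2$. They contribute at most $CA_{\lceil\eta k/2\rceil}\|\phi\|_1=o(1/k)$. By \eqref{eq:taylor} and \eqref{eq:phi},
\[k\Delta(v'+\phi)=k\Delta(v')+k\cW(\phi)+o(1)\to\frac12\int_0^L\mu\cdot\C\mu\,dt=\mathcal I_{\ell,\C}(y,R).\]
By \eqref{eq:phi} and the proof of (i), suitable rigid images of these deformations converge to $(y,R)$. For general $\kappa$, approximate $\C^{-1}\kappa$ in $L^2$ by test functions and take a diagonal sequence.\qed

\section{Resulting theory for thin rods}\label{sec:T}

\subsection{Elastic energy with surface stress}
Let $S\subset\R^2$ be a bounded Lipschitz domain, and identify $\R^2$ with $\{0\}\times\R^2$. As in \cite{SZ}, the cross section is the largest connected union of unit lattice squares in $NS$; we take $N$ to be an integer. These squares are the \emph{bulk squares}. Their corners $p$ label the atoms of a layer. The other unit squares with such a corner are the \emph{surface squares}. For a square $q$ put $d_q=1+\dist(q,\partial(NS))$.

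A square and two consecutive layers form a \emph{cell}. The discrete gradient $\bn y$ on a cell lists the positions of its atoms, at most eight, minus their mean. Its value for the cubic lattice $\mathrm{id}_{j,p}=je_1+p$ is $\Id$. We consider
\[E^{(k)}(y)=\sum_{j=1}^KV(y_{j-1},y_j)+W_-(y_0)+W_+(y_K),\qquad V=\sum_qW_q(\bn y),\]
where $W_q=W_q^0+\delta U_q$. All functions are frame-indifferent, and:
\begin{itemize}
\item[(B1)] $W_q^0=W_{\rm cell}$ on bulk squares, and $W^0_q$ is one of finitely many functions on surface squares. Each is $C^3$ near $\Id$ and satisfies $0\le W_q^0\le C\dist^2(\cdot,\SO\Id)$. Moreover $W_{\rm cell}\ge c\dist^2(\cdot,\SO\Id)$.
\item[(B2)] $U_q=0$ on bulk squares. Otherwise $U_q$ may depend on $q$ and $N$ in any way, subject to $|U_q|\le1$ and $\|U_q\|_{C^2}\le1$ on a fixed neighbourhood of $\Id$.
\item[(B3)] $W_\pm\ge-CN^2$, and $W_\pm\le CN^2$ if neighbouring atoms are at distance at most $2$.
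\end{itemize}
For $\delta=0$ this is the model of \cite{SZ}, with one more derivative and with upper bounds on the energies.

Let $Q_q$ and $Q$ be the Hessians of $W_q^0$ and $W_{\rm cell}$ at $\Id$. The kernel of $Q$ consists of the infinitesimal rotations, on which all $Q_q$ vanish. Hence $0\le Q_q\le CQ$. With $Q_3(G)=Q(G\,\Id)$, define the positive definite matrix $\C_0$ by
\begin{equation}\label{eq:C0}
\kappa\cdot\C_0^{-1}\kappa=\min_{\alpha\in H^1(S;\R^3),\ b\in\R^3}\int_SQ_3\bigl(\kappa\times x'+b\,\big|\,\nabla'\alpha\bigr)\,dx' .
\end{equation}
This is the stiffness in \cite{MM} and \cite[Theorem~4.1]{SZ}. For a function $u$ on one layer, $\nabla u$ denotes the discrete gradient of the displacement that equals $u$ on both layers of a cell.

\subsection{Gamma-convergence}

\begin{thm}\label{thm:G}
There are $N_0$ and $\delta_0>0$ such that the following holds for $N\ge N_0$ and $0\le\delta\le\delta_0$. Among all helical structures, $V(x_0,x_1)$ has a minimizer
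\[x_0=p+u(p),\qquad gz=\exp[\theta_N]z+(1+b_N)e_1,\]
which satisfies, for every $\beta<1$,
\begin{equation}\label{eq:ground}
|\nabla u_q|\le C_\beta\delta d_q^{-\beta},\qquad N|\theta_N|+|b_N|\le C_\beta\delta N^{-\beta}.
\end{equation}
For fixed $N$, assumptions (A1)--(A3) hold, so Theorem~\ref{thm:U} applies. For every $S$ there is a choice of the $U_q$ for which $|\theta_N|\ge c\delta N^{-2}$.
\end{thm}

From now on $x$ is this structure. For thin rods, $y^{(k)}\to(y,R)$ means
\[\int_0^LN^{-2}\Bigl(\sum_p|k^{-1}y^{(k)}_{j,p}-y(t)|^2+\sum_q|\bn y^{(k)}_{j,q}-R(t)\bn x_{j,q}|^2\Bigr)dt\to0,\]
where $j=\min\{\lfloor kt\rfloor,K-1\}$.

\begin{thm}\label{thm:T}
Let $N=N_k\to\infty$, $h=N/k\to0$ and $0\le\delta\le\delta_0$. Assume one of the following, which can always be arranged along a subsequence.
\begin{itemize}
\item[(I)] $k\theta_N\to\kappa_*$. Then put $\ell(t)=\exp[t\kappa_*]e_1$ and $\C(t)=\exp[t\kappa_*]\,\C_0\exp[-t\kappa_*]$.
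\item[(II)] $k|\theta_N|\to\infty$ and $\theta_N/|\theta_N|\to\nu$. Then put
\[\ell=(\nu\cdot e_1)\nu,\qquad\C=\frac1{2\pi}\int_0^{2\pi}\exp[s\nu]\,\C_0\exp[-s\nu]\,ds .\]
\end{itemize}
Then statements (i)--(iii) of Theorem~\ref{thm:U} hold with $k\Delta$ replaced by $k^{-3}h^{-4}\Delta$.
\end{thm}

\begin{rem}
In case (I), the material frame $\tilde R=R\exp[t\kappa_*]$ satisfies $y'=\tilde Re_1$, and the limit is
\[\frac12\int_0^L(\tilde\kappa-\kappa_*)\cdot\C_0^{-1}(\tilde\kappa-\kappa_*)\,dt .\]
This is a Kirchhoff rod with spontaneous curvature $\kappa_*$. In case (II) the rod coils on a vanishing scale, and $y$ is the axis of the coil.

If $h\ge k^{-\alpha}$ with $\alpha<1/2$, then \eqref{eq:ground} gives $\kappa_*=0$, and we recover the limit of \cite{SZ}. For the $U_q$ in the last claim of Theorem~\ref{thm:G} and any fixed $\delta>0$, we have $k|\theta_N|\ge c\delta/(kh^2)$. Then $\kappa_*=0$ is impossible for $h\lesssim k^{-1/2}$, and case (II) occurs for $h\ll k^{-1/2}$. The order $N^{-2}$ agrees with Stoney's formula for coated strips \cite{Stoney}. We do not know whether \eqref{eq:ground} holds for $\theta_N$ with $\beta=1$.
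\end{rem}

\subsection{The ground state}
We use the following consequences of the Lipschitz property, for large $N$ and a small $r_0>0$.
\begin{itemize}
\item[(G1)] Two atoms at distance at most $\rho$, $\rho\ge1$, are joined by at most $C\rho$ adjacent bulk squares \cite[Section~2.3]{SZ}. So gradients on surface cells are bounded by those on nearby bulk cells. Surface squares have $d_q\le C$. For $1\le t\le r$, a disc of radius $r$ contains at most $Crt$ squares with $d_q\le t$.
\item[(G2)] For each point of $\partial(NS)$ there is a vector $w\in\Z^2$, $|w|\le C$, with the following properties for bulk and surface squares $q$ within $4r_0N$ of that point. For $1\le t\le r_0N$, the square $q+tw$ is a bulk square and $d_{q+tw}\ge t$. For some $s\le Cd_q$, the square $q-sw$ is not a bulk square. (Take a long lattice vector in the interior cone.)
\end{itemize}
A \emph{block} consists of the layers $0,\dots,N'$ with $N\le N'<2N$. On a block let $\|u\|^2=N^{-3}\sum_{\rm cells}|\bn u|^2$. The rigidity theorem \cite[Theorem~3.1]{FJM} and the interpolation and extension in \cite[Lemmas~2.1 and~2.2]{SZ} give
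\begin{equation}\label{eq:FJM}
\min_{R\in\SO}\|y-R\,\mathrm{id}\|^2\le CN^{-3}\sum_{\rm bulk\ cells}\dist^2(\bn y,\SO\Id).
\end{equation}
Linearizing \eqref{eq:FJM} gives Korn's inequality. By (G1), extension by the value at a nearest atom also transfers the trace and Sobolev--Poincar\'e inequalities:
\begin{equation}\label{eq:trace}
|u_j|\le CN^2\|u\|\ \text{ if $u_0$ has mean zero},\qquad\|\psi\|_2\le C\|\nabla\psi\|_1\ \text{ if $\psi$ has mean zero}.
\end{equation}
Here $u$ is defined on a block and $\psi$ on one layer.

For $\zeta=(\omega,b)\in\R^3\times\R$, let $\cA\zeta$ be the discrete gradient of the displacement that vanishes on the first layer of a cell and equals $\omega\times p+be_1$ on the second. For $z=(u,\zeta)$ put
\[\cG z=\nabla u+\cA\zeta,\qquad\cQ(z,z')=\sum_qQ_q(\cG z,\cG z').\]
We identify $u$ with $(u,0)$. Fix two discs $D,D'\subset S$, and decrease $r_0$ so that they have distance at least $8r_0$ from each other and from $\partial S$. Let $\Xi=\nabla(e_1\times p)$ and
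\[\mathcal U_D=\Bigl\{u:\sum_pu(p)=0,\ \sum_{q\subset ND}\nabla u_q:\Xi=0\Bigr\},\qquad\cZ=\mathcal U_D\times\R^4 .\]
Then
\begin{equation}\label{eq:korn}
\|\nabla u\|_2^2+N^2(N|\omega|+|b|)^2\le C\cQ(z,z)\qquad\text{for }z\in\cZ,
\end{equation}
and the same holds with $D'$. To see this, consider the displacement
\[u(p)+j(\omega\times p+be_1)+\tfrac12j(j-1)\,\omega\times e_1\]
on a block. Its discrete gradient is $\cG z+j[\omega]\Id$. Korn's inequality gives $\xi\in\R^3$ with $\sum_{j<N}\|\cG z+[j\omega-\xi]\Id\|_2^2\le CN\cQ(z,z)$. Comparing different $j$ bounds $N^4|\omega|^2$. The differences between the two layers of a cell then bound $N^2(b^2+|\xi\times e_1|^2)$, and the normalization bounds $N^2\xi_1^2$.

We call $u$ \emph{harmonic} in a disc if $\cQ(u,\psi)=0$ for all $\psi$ supported in that disc. A norm $\|\cdot\|_B$ is the $\ell^2$ norm over the squares centred in $B$.

\begin{lemma}\label{lem:local}
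Let $u$ be harmonic in the disc $B_r$ about the centre of a square $q_0$, where $1\le r\le r_0N$, and let $I=\|\nabla u\|_{B_r}$. Then
\begin{align}
\|\nabla u\|_{B_{r/2}\cap\{d\le t\}}&\le C(t/r)^{1/2}\log(2r/t)\,I\qquad(1\le t\le r),\label{eq:layer}\\
|\nabla u_{q_0}|&\le C\epsilon(r)I,\qquad\epsilon(r)=r^{-1/4}\min\{r,d_{q_0}\}^{-3/4}.\label{eq:point}
\end{align}
\end{lemma}
\begin{proof}
1. \emph{Translations.} Estimate \eqref{eq:layer} is trivial for $t\ge r/C$. By a covering argument, it suffices to prove it for discs centred on $\partial(NS)$, with $B_{r/32}$ on the left. Take $w$ from (G2). Let $0\le\chi\le1$ be supported in $B_{r/2}$ and equal to $1$ on $B_{r/4}$, with $|\nabla\chi|\le C/r$. Write $\chi_q$ for its value at the centre of $q$.

For integers $1\le t\le t_1=\lfloor r/C_1\rfloor$, with $C_1$ large, put $\psi_t=\chi\,(u(\cdot+tw)-u)$. By (G1), $\|u(\cdot+tw)-u\|_2\le CtI$ on a neighbourhood of the support of $\chi$. Thus $\nabla(u+\psi_t)_q$ equals $(1-\chi_q)\nabla u_q+\chi_q\nabla u_{q+tw}$ up to an error of norm $C(t/r)I$. Harmonicity and the convexity of $Q_q$ give
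\[\cQ(\psi_t,\psi_t)=\cQ(u+\psi_t,u+\psi_t)-\cQ(u,u)\le\sum_q\chi_q\bigl(Q_q(\nabla u_{q+tw})-Q_q(\nabla u_q)\bigr)+C\frac trI^2 .\]

Let $\gamma_s$ be the sum of $\chi_{q+sw}Q(\nabla u_{q+sw})$ over the surface squares $q$ in $B_r$, and let $\Gamma_t=\gamma_1+\dots+\gamma_t$. By (G2), the squares $q+sw$ with $1\le s\le t$ are distinct bulk squares, and none is the translate by $tw$ of a bulk square. After shifting the index, the bulk terms above therefore sum to at most $-\Gamma_t+C(t/r)I^2$. As $Q_q\le CQ$, the surface terms sum to at most $C_2\gamma_t+C(t/r)I^2$, where $C_2>1$. Hence
\[\cQ(\psi_t,\psi_t)+\Gamma_t\le C_2(\Gamma_t-\Gamma_{t-1})+C\frac trI^2 .\]
In particular, $\Gamma_{t-1}\le(1-1/C_2)\Gamma_t+C(t/r)I^2$. Iterating from $\Gamma_{t_1}\le CI^2$ gives $\Gamma_t\le C(t/r)I^2$, and so $\cQ(\psi_t,\psi_t)\le C(t/r)I^2$. Since $\psi_t$ vanishes near $ND$, \eqref{eq:korn} yields
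\begin{equation}\label{eq:besov}
\sum_{q\text{ bulk},\ q\subset B_{r/8}}|\nabla u_{q+tw}-\nabla u_q|^2\le C\frac trI^2 .
\end{equation}

2. \emph{The boundary layer.} Let $\mathcal B$ be the set of bulk squares $q$ in $B_{r/16}$ for which $q-w$ is not a bulk square. For $t\le r/C$ put
\[m_t^2=\frac1t\sum_{q\in\mathcal B}\sum_{0\le s<t}|\nabla u_{q+sw}|^2 .\]
By \eqref{eq:besov}, the analogous root mean square over $t\le s<2t$ is at least $m_t-Cr^{-1/2}I$. Therefore $m_t\le m_{2t}+Cr^{-1/2}I$. Also $m_t\le Cr^{-1/2}I$ when $t$ is comparable to $r$. Summing over dyadic scales gives $m_t\le Cr^{-1/2}\log(2r/t)I$. With (G1) and (G2), this proves \eqref{eq:layer}.

3. \emph{The pointwise bound.} Let $\rho=\min\{r,d_{q_0}\}/C$. We claim that $|\nabla u_{q_0}|\le C\rho^{-1}\|\nabla u\|_{B_\rho}$, which is trivial for bounded $\rho$. Otherwise $B_\rho$ contains only bulk squares, so every finite difference $v$ of $u$ is harmonic in a slightly smaller disc. For a cut-off $\chi$ at scale $\rho$, \eqref{eq:korn} with $D$ or $D'$ gives
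\[c\|\nabla(\chi v)\|_2^2\le\cQ(\chi v,\chi v)-\cQ(v,\chi^2v)\le C\rho^{-2}\|v\|^2_{\ell^2(\operatorname{supp}\chi+B_2)} .\]
Apply this to first and second differences of $u$, and use the discrete embedding of $H^2$ into $L^\infty$. This proves the claim, and thus \eqref{eq:point} for $r\le Cd_{q_0}$. For larger $r$, bound $\|\nabla u\|_{B_\rho}$ by \eqref{eq:layer} with $t=2d_{q_0}$.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $\mathcal F$ be a linear functional on $\cZ$ with
\[|\mathcal F(\phi)|\le\sum_q(d_q^{-3/2}+N^{-1})|\cG\phi_q| .\]
Then for $\frac34\le\beta<1$, the solution $z=(u,\omega,b)\in\cZ$ of $\cQ(z,\cdot)=\mathcal F$ satisfies $|\nabla u_q|\le C_\beta d_q^{-\beta}$ and $N|\omega|+|b|\le C_\beta N^{-\beta}$.
\end{lemma}
\begin{proof}
1. \emph{The planar problem.} For a matrix field $f$, let $\cS_Df\in\mathcal U_D$ solve $\cQ(\cS_Df,\psi)=\langle f,\nabla\psi\rangle$ for all $\psi\in\mathcal U_D$. The equation then holds for all $\psi$ if $f$ is replaced by
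\[\tilde f=f-m1_{ND}\Xi,\qquad|m|\le CN^{-2}\|f\|_1,\]
with $m$ chosen so that $\langle\tilde f,\Xi\rangle=0$. We claim that for $\frac34\le\beta<\beta'\le1$,
\begin{equation}\label{eq:planar}
|f_q|\le d_q^{-3/2}+N^{-\beta'}\quad\Longrightarrow\quad|\nabla(\cS_Df)_q|\le Cd_q^{-\beta}.
\end{equation}

Let $q_0$ be at distance at least $2r_0N$ from $ND$, and write $d_0=d_{q_0}$. For a unit matrix $G$ put $\phi=\cS_D(G1_{q_0})$. Then $\nabla(\cS_Df)_{q_0}:G=\langle f,\nabla\phi\rangle$ for every $f$, and $\|\nabla\phi\|_2\le C$. If $f$ vanishes on $B_r$ and $r\le r_0N$, then $\cS_Df$ is harmonic in $B_{r-1}$. By \eqref{eq:point} and duality, $\|\nabla\phi\|_{\R^2\setminus B_r}\le C\epsilon(r)$. This extends to $r\le CN$.

Let $A(r)=B_{2r}\setminus B_r$ with $r$ dyadic. By the Cauchy--Schwarz inequality,
\[\|\nabla\phi\|_1\le C\sum_rr\epsilon(r)\le C\log(2d_0)+C(N/d_0)^{3/4}.\]
For $r<d_0/4$ we have $\sum_{A(r)}d^{-3/2}|\nabla\phi|\le Cd_0^{-3/2}$. For larger $r$ we split $A(r)$ into the layers where $d$ is comparable to a dyadic $t\le Cr$. The function $\phi$ is harmonic away from $q_0$ and $ND$. So \eqref{eq:layer}, applied on boundedly many discs, and (G1) give
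\[\sum_{A(r)}d^{-3/2}|\nabla\phi|\le C\sum_tt^{-3/2}(rt)^{1/2}(t/r)^{1/2}\log(2r)\,\epsilon(r)\le C\log(2r)\,\epsilon(r).\]
Summing over $r$, we get $\sum d^{-3/2}|\nabla\phi|\le Cd_0^{-1}\log(2d_0)$. The two bounds prove \eqref{eq:planar} at $q_0$.

For $q_0$ near $ND$, write $\nabla\cS_Df=\nabla\cS_{D'}\tilde f+m'\Xi$. The field $\tilde f$ obeys the same bound as $f$, up to a constant. So the case just proved applies to $\cS_{D'}\tilde f$ near $ND$. The normalization on $ND$ then gives $|m'|\le CN^{-\beta}$, and \eqref{eq:planar} follows.

2. \emph{The screw parameters.} By the Hahn--Banach theorem, $\mathcal F(\phi)=\langle f,\cG\phi\rangle$ with $|f_q|\le d_q^{-3/2}+N^{-1}$. Choose $\beta<\beta'<1$ and put $u_1=\cS_Df$. Then $|\nabla u_1|\le Cd^{-\beta'}$ by \eqref{eq:planar}. For $\phi=(\psi,\zeta')$, \eqref{eq:korn} gives
\[\cQ(z-u_1,\phi)=\sum_q\bigl(f_q:\cA\zeta'-Q_q(\nabla u_1,\cA\zeta')\bigr)\le CN^{2-\beta'}\|\cA\zeta'\|_\infty\le CN^{1-\beta'}\cQ(\phi,\phi)^{1/2}.\]
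Taking $\phi=z-u_1$, we obtain $N|\omega|+|b|\le CN^{-\beta'}$. Finally $u=\cS_D(f-Q_q(\cA\zeta,\cdot))$, and \eqref{eq:planar} applies once more.
\end{proof}

\begin{prop}\label{prop:eq}
For small $\delta$ there is a helical structure satisfying \eqref{eq:ground} at which $V(x_0,gx_0)$ is stationary with respect to $x_0$ and $g$.
\end{prop}
\begin{proof}
For $z=(u,\omega,b)$ let $\cV(z)=V(x_0,gx_0)$, with $x_0=p+u$ and $g=T(\omega,(1+b)e_1)$. The discrete gradient is $\Id+\cG z+\cR(z)$. Here $\cR(z)$ comes from the displacement that vanishes on the first layer and equals
\[(\exp[\omega]-I-[\omega])p+(\exp[\omega]-I)u(p)\]
on the second. For small $\eta$ consider the compact convex set
\[\mathcal K=\{z\in\cZ:\ |\nabla u_q|\le\eta d_q^{-3/4},\ N|\omega|+|b|\le\eta N^{-3/4}\}.\]
Summing $\nabla u$ along the paths in (G2) shows that $|u|\le C\eta N^{1/4}$ on $\mathcal K$. Hence $|\cR(z)|\le C\eta^2N^{-3/2}$. The stress $\sigma_q=DW_q(\Id+\cG z+\cR(z))$ therefore satisfies
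\[|\sigma_q-Q_q(\cG z,\cdot)|\le C(\delta+\eta^2)d_q^{-3/2},\quad\|\sigma\|_1\le C(\delta+\eta)N^{5/4},\quad\|\sigma\|_2\le C(\delta+\eta)N^{1/2}.\]

Let $\phi=(\psi,\omega',b')\in\cZ$. Then $D\cV(z)\phi=\langle\sigma,\cG\phi+D\cR(z)\phi\rangle$, and
\[|D\cR(z)\phi|_q\le C\eta\Bigl(N^{1/4}|\omega'|+N^{-7/4}\max_{p\in q}|\psi(p)|\Bigr).\]
The differences between the two layers show that $N^3|\omega'|+N^2|b'|\le C\|\cG\phi\|_1$. With \eqref{eq:trace}, it follows that $\|\psi\|_2\le C\|\cG\phi\|_1$. So
\[|\langle\sigma,D\cR(z)\phi\rangle|\le C\eta(\delta+\eta)N^{-5/4}\|\cG\phi\|_1 .\]
Thus $\mathcal F_z=\cQ(z,\cdot)-D\cV(z)$ satisfies the hypothesis of Lemma~\ref{lem:weight} up to a factor $C(\delta+\eta^2)$. Let $\eta$ be a large multiple of $\delta$, and let $\delta$ be small. Then the continuous map sending $z$ to the solution of $\cQ(\tilde z,\cdot)=\mathcal F_z$ maps $\mathcal K$ into itself. By Brouwer's theorem it has a fixed point. This point is stationary within $\cZ$, and Lemma~\ref{lem:weight} gives \eqref{eq:ground}.

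The six missing directions are supplied by the invariance under $(x_0,g)\mapsto(Fx_0,FgF^{-1})$. Indeed, $\cZ$ fixes the mean of $u$, its mean rotation on $ND$, and the part of $g0$ orthogonal to $e_1$. An infinitesimal motion $\xi\times\cdot+a$ changes these quantities by
\[a+O(N|\xi|),\qquad\xi_1+O(\eta|\xi|),\qquad(1+b)\,\xi\times e_1+O(\eta N^{-7/4}|a|).\]
For small $\eta$, all three vanish only if $\xi=a=0$.
\end{proof}

Let $\tau=-\partial_{y_0}V(x_0,x_1)$. Stationarity in $x_0$ gives $\partial_{y_1}V(x_0,x_1)=O\tau$, and stationarity in $g$ gives $\tau\in\cN$. Therefore
\begin{equation}\label{eq:tau}
DV(x_{j-1},x_j)(u_{j-1},u_j)=\tau\cdot O^{-j}u_j-\tau\cdot O^{1-j}u_{j-1},\qquad|\tau|\le C\delta N^{1/2}.
\end{equation}
On a block we also have $|\bn x-\Id|\le C\delta d_q^{-3/4}$.

\subsection{Compactness of low-energy sequences}
Let $E_\square$ be the sum of $V$ over a block.

\begin{lemma}\label{lem:convex}
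There is $\delta_1>0$ such that the following holds for $\delta\le\delta_1$. Let $X$ be a deformation of a block with $|\bn X-\Id|\le\delta_1$ on all cells. Let $u_0\in\cN$, and suppose that $u_0$ is reduced or that $\|u\|\le\delta_1$. Then
\[c\|u\|^2\le N^{-3}\bigl(E_\square(X+u)-E_\square(X)-DE_\square(X)u\bigr)\le C\|u\|^2 .\]
\end{lemma}
\begin{proof}
For $|F-\Id|\le\delta_1$ and all $G$, we have
\[c\,1_{\rm bulk}\dist^2(\Id+G,\SO\Id)-C\delta_1|G|^2\le W_q(F+G)-W_q(F)-DW_q(F)G\le C|G|^2 .\]
For $|G|$ below a fixed small bound, this follows by comparing the Taylor remainder with that of $W_q^0$ at $\Id$. For larger $|G|$ it follows from (B1), (B2) and $|W_q(F)|+|DW_q(F)|\le C\delta_1$.

By \eqref{eq:FJM}, it remains to show that $\|u\|\le C\rho$, where $\rho=\|u-(R-I)\mathrm{id}\|$ and $R\in\SO$ minimizes this quantity. By \eqref{eq:trace} and \eqref{eq:ground}, there is $a\in\R^3$ with
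\[|u_0-(R-I)x_0-a|\le CN^2(\rho+\delta|R-I|).\]
Moreover, $|(R-I)x_0+a|\ge cN^2|R-I|$.

If $u_0$ is reduced, then $|(R-I)x_0+a|\le2|u_0-(R-I)x_0-a|$. Hence $|R-I|\le C\rho$.

If $\|u\|\le\delta_1$, then $|R-I|\le C\delta_1$. Write $R=\exp[\xi]$. Since $u_0\perp\xi\times x_0+a$,
\[cN^2|\xi|\le|\xi\times x_0+a|\le|u_0-\xi\times x_0-a|\le CN^2(\rho+\delta_1|\xi|).\]
Again $|R-I|\le C\rho$. In both cases $\|u\|\le C\rho$.
\end{proof}

Divide the rod into $M=\lfloor K/N\rfloor$ blocks. The last one takes up the remaining layers, with the obvious changes in the formulas. In the rest of the paper, $F_J$, $s_J$, $\omega_J$ and $b_J$ refer to blocks. Choose best fits and write
\[y_{JN}=F_J(x_0+s_J),\qquad u^J_j=F_J^{-1}y_{JN+j}-x_j,\qquad F_{J+1}=F_Jg^NT_J,\]
where $T_J=T(\omega_J,b_J)$ and $|\omega_J|\le\pi$. Then
\begin{equation}\label{eq:ends}
u_0^J=s_J,\qquad O^{-N}u_N^J=T_J(x_0+s_{J+1})-x_0 .
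\end{equation}
The best-fit property gives $|s_{J+1}|\le|u_N^J|$ and $|T_Jx_0-x_0|\le2|u_N^J|$. By \eqref{eq:trace},
\[N^{-2}(|s_J|+|s_{J+1}|)+|\omega_J|+N^{-1}|b_J|\le C\|u^J\| .\]
Since $\tau\in\cN$, \eqref{eq:tau} and \eqref{eq:ends} yield
\begin{equation}\label{eq:lin}
\bigl|DE_\square(x)u^J-\tau\cdot(s_{J+1}-s_J)\bigr|\le C|\tau|\bigl(N^2|\omega_J|^2+|\omega_J||s_{J+1}|\bigr)\le C\delta N^{5/2}\|u^J\|^2 .
\end{equation}
We subtract the telescoping term and set
\[\se_J=N^{-3}\bigl(E_\square(x+u^J)-E_\square(x)-\tau\cdot(s_{J+1}-s_J)\bigr).\]
Lemma~\ref{lem:convex} shows that $c\|u^J\|^2\le\se_J\le C\|u^J\|^2$ for small $\delta$. Moreover,
\begin{equation}\label{eq:sum}
\sum_{j=1}^KV(y_{j-1},y_j)=KV(x_0,x_1)+N^3\sum_J\se_J+\tau\cdot(s_M-s_0).
\end{equation}
With (B3) and Young's inequality, we obtain
\begin{equation}\label{eq:coer}
E^{(k)}(y)\ge E^{(k)}(x)+cN^3\sum_J\|u^J\|^2-CN^2 .
\end{equation}

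\begin{proof}[Proof of Theorem~\ref{thm:G}]
For helical $y$, divide \eqref{eq:sum} by $K$ and let $K\to\infty$. This shows that $x$ is a minimizer. For fixed $N$, \eqref{eq:coer} is (A3), and (A1) and (A2) hold with $r=1$.

For the last claim, choose two families of surface squares of the same cardinality, at least $cN$. Choose an atom $p_q$ in each square, so that the second coordinates in the first family exceed those in the second by at least $cN$. Let
\[U_q=\pm c\,\chi(|y_{1,p_q}-y_{0,p_q}|-1)\]
on the two families, and $U_q=0$ elsewhere. Here $\chi$ is smooth, bounded, and equal to the identity near $0$. The competitor $u=0$, $b=0$, $\omega=te_3$, with $t$ a small multiple of $\delta N^{-2}$, has energy at most $CN^4t^2-c\delta N^2t\le-c\delta^2$.

In the ground state, these bonds have length $1+b_N+O(N|\theta_N|+\delta^2N^{-3/2})$. The terms $b_N$ cancel, and $W_q^0\ge0$. Hence $V(x_0,x_1)\ge-C\delta(N^2|\theta_N|+\delta^2N^{-1/2})$. Comparing the two bounds gives $|\theta_N|\ge c\delta N^{-2}$.
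\end{proof}

We turn to Theorem~\ref{thm:T}. Note that $k^{-3}h^{-4}\Delta=h^{-1}N^{-3}\Delta$. Let this quantity be bounded. Then $\sum_J\se_J\le C$ by \eqref{eq:coer}. For $1\le a<M/4$ put
\[a'=M-1-a,\qquad\Theta(a)=\sum_{J=a}^{a'}\se_J .\]
Define $y^a$ by replacing $u^a_j$ with $(1-j/N)u^a_j$, $u^{a'}_j$ with $(j/N)u^{a'}_j$, and all $u^J$ in between with $0$, and by joining the blocks with rigid motions. The layer shapes $s_a$ and $s_{a'+1}$ do not change. By \eqref{eq:trace}, the two new transition blocks have energies at most $C(\se_a+\se_{a'})$. So \eqref{eq:sum} gives
\begin{equation}\label{eq:cutT}
N^{-3}\Delta(y^a)+\Theta(a)\le N^{-3}\Delta(y)+C\bigl(\Theta(a)-\Theta(a+1)\bigr).
\end{equation}
As $\Delta(y^a)\ge0$, iteration yields $\Theta(a)\le N^{-3}\Delta(y)+C\vartheta^a$ with $\vartheta<1$. From now on let $a=\lceil h^{-1/2}\rceil$. Then $ah\to0$ and
\begin{equation}\label{eq:bulkT}
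h^{-1}\Theta(a)\le k^{-3}h^{-4}\Delta(y)+o(1).
\end{equation}

Put $O_k(t)=\exp[tk\theta_N]$, so that $O^j=O_k(j/k)$. This rotation varies by at most $CN|\theta_N|=o(1)$ over a block. In both cases (I) and (II),
\begin{equation}\label{eq:weak}
O_ke_1\wto\ell,\qquad O_k\C_0O_k^\top\wto\C\qquad\text{weakly* in }L^\infty(0,L).
\end{equation}
The frames $R_J=DF_J\,O^{-JN}$ satisfy $R_{J+1}=R_J\exp[O^{(J+1)N}\omega_J]$. Let $\kappa^{(k)}=h^{-1}O^{(J+1)N}\omega_J$ on $(Jh,(J+1)h)$ for $a\le J\le a'$, and $\kappa^{(k)}=0$ elsewhere. By \eqref{eq:bulkT}, $\kappa^{(k)}$ is bounded in $L^2$. Along a subsequence, the frames thus converge locally uniformly to some $R\in H^1$, whose curvature $\kappa$ is the weak limit of $\kappa^{(k)}$.

On block $J$ we have
\[|\bn y-R_J\bn x|=|\bn u^J|,\qquad k^{-1}(F_{J+1}0-F_J0)=h\bigl(R_JO_k(Jh)e_1+o(1)+O(\|u^J\|)\bigr).\]
Since $h\sum_J\|u^J\|^2\to0$, \eqref{eq:trace} and \eqref{eq:weak} give $y^{(k)}\to(y,R)$ with $y'=R\ell$, after translations. This proves statement (i) of Theorem~\ref{thm:T}.

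\subsection{Proof of the lower bound}
For $\mu\in\R^3$, let $G_\mu$ be the optimal matrix field in \eqref{eq:C0} for $\kappa=\C_0\mu$, and let $\Sigma_\mu=Q_3(G_\mu,\cdot)$ be its stress. The Euler--Lagrange equations state that $\int_S\Sigma_\mu:(b\,|\,\nabla'\alpha)=0$ for all $b$ and $\alpha$. Differentiating \eqref{eq:C0} gives $\int_Sx'\times\Sigma_\mu e_1=\mu$. By convexity, every $v\in H^1((0,1)\times S;\R^3)$ satisfies
\begin{equation}\label{eq:SV}
\frac12\int Q_3(\nabla v)\ge\int_S\Sigma_\mu e_1\cdot\bigl(v(1,\cdot)-v(0,\cdot)\bigr)-\frac12\mu\cdot\C_0\mu .
\end{equation}
For a function $s$ on a layer, let $\tilde s=s(p)/N$ on $(p+[0,1)^2)/N$ and $\tilde s=0$ elsewhere. The bilinear form $\Lambda(\mu,s)=\int_S\Sigma_\mu e_1\cdot\tilde s$ is bounded by $CN^{-2}|\mu||s|$.

\begin{lemma}\label{lem:block}
For each $\e>0$, if $N$ is large and $\|u^J\|+|\mu|$ is small, then for $J<M-1$
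\[\se_J\ge\mu\cdot\omega_J+\Lambda(\mu,s_{J+1}-s_J)-\tfrac12\mu\cdot\C_0\mu-\e(\|u^J\|+|\mu|)^2 .\]
\end{lemma}
\begin{proof}
Suppose the inequality fails along a sequence with $N\to\infty$ and $0<\eta=\|u\|+|\mu|\to0$, where $u=u^J$. Rescale the block to $(0,1)\times S$. We pass to a subsequence along which $\mu/\eta\to\mu_0$, along which $\omega_J/\eta$ and $b_J/(N\eta)$ converge, and along which the interpolations of $u/(N\eta)$ converge to some $v$, weakly in $H^1((0,1)\times S')$ for all $S'\subset\subset S$.

Then $v\in H^1((0,1)\times S)$. Summation by parts against test functions shows that $\bn u/\eta\wto\nabla v\,\Id$ in $L^2$. By \eqref{eq:trace}, $\tilde u_0/\eta$ and $\tilde u_N/\eta$ converge weakly in $L^2(S)$ to the traces of $v$. From \eqref{eq:ends} and \eqref{eq:ground} we get
\[\eta^{-2}\bigl(\mu\cdot\omega_J+\Lambda(\mu,s_{J+1}-s_J)\bigr)\to\int_S\Sigma_{\mu_0}e_1\cdot\bigl(v(1,\cdot)-v(0,\cdot)\bigr).\]
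By \eqref{eq:SV}, we reach a contradiction once we show that $\liminf\eta^{-2}\se_J\ge\frac12\int Q_3(\nabla v)$.

Take a smooth $\varphi\colon\R^3\to\R^3$. Let $w$ be the restriction of $\eta N\varphi(\cdot/N)$ to the block, minus the infinitesimal rigid motion of $x$ that makes $w_0\in\cN$. Then $|\bn w|\le C\eta$. Lemma~\ref{lem:convex}, applied to $X=x+w$ and $u-w$, gives
\begin{align*}
E_\square(x+u)-E_\square(x)-DE_\square(x)u\ge{}&E_\square(x+w)-E_\square(x)-DE_\square(x)w\\
&+\bigl(DE_\square(x+w)-DE_\square(x)\bigr)(u-w).
\end{align*}
The Hessians of $W_q$ between $\bn x$ and $\bn(x+w)$ are bounded. They converge to $Q$ in measure, because $|\bn x-\Id|\le Cd_q^{-3/4}$ and the surface cells form a vanishing fraction. Divide by $N^3\eta^2$ and use \eqref{eq:lin}. Since $Q_3$ ignores skew matrices,
\[\liminf\eta^{-2}\se_J\ge\frac12\int Q_3(\nabla\varphi)+\int Q_3(\nabla\varphi,\nabla v-\nabla\varphi).\]
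Now let $\varphi\to v$ in $H^1$.
\end{proof}

Let $y^{(k)}\to(y,R)$ with $k^{-3}h^{-4}\Delta$ bounded, and let $\mu\in C_c^\infty((0,L);\R^3)$. By \eqref{eq:bulkT}, $\sum_{J=a}^{a'}\|u^J\|^2\le Ch$. So Lemma~\ref{lem:block} applies to these blocks with $\mu_J=hO^{-(J+1)N}\mu(Jh)$. We have
\[|\mu_J-\mu_{J-1}|\le Ch(h+N|\theta_N|)=o(h).\]
Summation by parts therefore bounds the sum of the $\Lambda$-terms by $o(h)\sum_{J=a}^{a'}\|u^J\|=o(h)$. With \eqref{eq:bulkT} and \eqref{eq:weak},
\[\liminf k^{-3}h^{-4}\Delta(y^{(k)})\ge\int_0^L\Bigl(\mu\cdot\kappa-\frac12\mu\cdot\C\mu\Bigr)dt-C\e .\]
Let $\e\to0$ and use \eqref{eq:dual}. This proves statement (ii) of Theorem~\ref{thm:T}.\qed

\subsection{Proof of the upper bound}
Let $\kappa=\C\mu$ with $\mu\in C_c^\infty((0,L);\R^3)$, and let $\e>0$. Choose $\alpha_\xi\in C_c^\infty(\R^2;\R^3)$ and $b_\xi\in\R^3$, linear in $\xi\in\R^3$, such that $G^\xi=(\xi\times x'+b_\xi\,|\,\nabla'\alpha_\xi)$ satisfies
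\[\int_SQ_3(G^\xi)\le(1+\e)\,\xi\cdot\C_0^{-1}\xi .\]
Put $\xi_j=\C_0O^{-j}\mu(j/k)$. Define a deformation layer by layer through \eqref{eq:frames}, with
\[\omega_j=\xi_j/k,\qquad b_j=hb_{\xi_j},\qquad s_j(p)=Nh\,\alpha_{\xi_j}(p/N).\]
Here $s_j$ need not lie in $\cN$. In the frame $F_{j-1}$, the layers $j-1$ and $j$ are displaced from $(x_0,x_1)$ by
\[\Bigl(s_{j-1},\ O\bigl(T(\omega_j,b_j)(x_0+s_j)-x_0\bigr)\Bigr).\]
We have $|\xi_j-\xi_{j-1}|+|O-I|\le C(k^{-1}+|\theta_N|)=o(1/N)$ and $|x_0(p)-p|=o(N)$. So the discrete gradient of this displacement is $hG^{\xi_j}(p/N)\,\Id+o(h)$, uniformly in $j$ and $p$.

Expand $V$ to second order. As in \eqref{eq:lin}, the linear term is $\tau\cdot(s_j-s_{j-1})+O(N^{3/2}h^2)$, and its first part sums to zero over $j$. As in Lemma~\ref{lem:block}, the quadratic term is $\frac12N^2h^2(\int_SQ_3(G^{\xi_j})+o(1))$. By \eqref{eq:weak},
\[\limsup k^{-3}h^{-4}\sum_j\bigl(V(y_{j-1},y_j)-V(x_0,x_1)\bigr)\le\frac{1+\e}2\int_0^L\mu\cdot\C\mu\,dt .\]

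It remains to attach relaxed ends. Take a deformation $\bar y$ with $N^{-3}\Delta(\bar y)\le h^2$. By \eqref{eq:cutT} and \eqref{eq:bulkT}, its modification $\bar y^a$ satisfies $k^{-3}h^{-4}\Delta(\bar y^a)\to0$. Between the blocks $a$ and $a'$, $\bar y^a$ is a rigid image of $x$. Replace this part by the deformation just built, which is undeformed outside the support of $\mu$, and join the pieces by rigid motions. The result $y^{(k)}$ satisfies
\[\limsup k^{-3}h^{-4}\Delta(y^{(k)})\le(1+\e)\,\mathcal I_{\ell,\C}(y,R).\]

In the middle part, $\bn y^{(k)}=R_j\bn x+O(h)$ with $R_j$ from \eqref{eq:R}. The curvature of these frames is $O^j\C_0O^{-j}\mu(j/k)$, which converges weakly to $\C\mu=\kappa$. By compactness, suitable rigid images of $y^{(k)}$ thus converge to $(y,R)$. Finally, let $\e\to0$, approximate a general $\C^{-1}\kappa$ in $L^2$ by test functions, and take a diagonal sequence. Together with the lower bound, this proves statement (iii) of Theorem~\ref{thm:T}.\qed

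\end{document}
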